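\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\gr}{graph}

\begin{document}
\title[Shadowing via Dickson's lemma]{Shadowing for endomorphisms of generalized group shifts via Dickson's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma\subset A^G$ be an admissible group subshift over a countable monoid $G$, for instance a closed shift-invariant subgroup with an Artinian group $A$ as alphabet. Phung proved that every finitely generated abelian monoid of admissible group cellular automata of $\Sigma$ acts with the shadowing property. We give a short self-contained proof. The shadowing point is built by correcting one error at a time along a monomial order, and Dickson's lemma shows that the corrections exist. For Artinian groups and modules, the argument does not need shift-equivariance.
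\end{abstract}
\maketitle

\section{Introduction}

A dynamical system has the shadowing property when every sufficiently accurate approximate orbit stays close to a true one. The property comes from hyperbolic dynamics \cite{bowen}. In symbolic dynamics it is tied to subshifts of finite type, as shown by Walters \cite{walters} for the shift and by K\r{u}rka \cite{kurka} for cellular automata. On totally disconnected groups it is often automatic: Aoki \cite{aoki} established it for an automorphism of a compact metrizable one, and Peng \cite{peng} recently for a continuous endomorphism of a locally compact one.

Phung \cite{phung-shadow} treats several commuting endomorphisms of a group shift that need not be locally compact. The alphabet may be an Artinian group or module, a compact Lie group, an algebraic group or, more generally, any admissible Artinian group structure. His proof has three stages. First, admissible group subshifts over $\N^r$ are shown to be of finite type. This extends a theorem of Kitchens and Schmidt \cite{kitchens-schmidt} by an induction on $r$, which needs a chain condition for subshifts over $\N^{r-1}$ and several inverse limit arguments. Second, the column factors of the action are shown to be closed and admissible, so that the first stage applies to them. Third, Lipschitz estimates for a specially chosen metric place pseudo-orbits in these factors.

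Our purpose is to prove the same theorems (Theorem~\ref{t:main} and Corollary~\ref{c:concrete}) without these three stages. In the most familiar cases the argument gives the following.

\begin{corollary}\label{c:intro}
Let $\Sigma$ be a closed subgroup (resp.\ submodule) of $A^G$, where $G$ is a countable set and $A$ is an Artinian group (resp.\ module). Every finitely generated abelian monoid of continuous endomorphisms of $\Sigma$ acts on $\Sigma$ with the shadowing property.
\end{corollary}

The shift-equivariant case is \cite[Corollary~1.1]{phung-shadow}. The case of linear non-uniform cellular automata on a full shift is \cite[Theorem~14.3]{phung-nuca}.

The idea is to list the times $\alpha\in\N^r$ in a single sequence compatible with addition. Suppose that a point follows a pseudo-orbit, on a finite window, at all times before $\alpha$. The errors at time $\alpha$ that can be repaired without disturbing the past form a group $L_\alpha$. By Dickson's lemma, $L_\alpha=L_\beta$ for some $\beta\leq\alpha$ in a fixed finite set. Over that finite set of times the pseudo-orbit looks like a true orbit, and this forces the error into $L_\beta$. So the error can always be repaired.

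The ingredients are classical. Combining a monomial order with Dickson's lemma \cite{dickson} is the method of Gordan's proof of the Hilbert basis theorem and of Gr\"obner bases (see \cite[Chapter~2]{clo}). Oberst \cite{oberst} used Gr\"obner bases to solve linear difference equations on $\N^r$, and Dong \cite{dong} has adapted the method to shift-stable groups of finitely supported maps from $\N^r$ to a finite group. For $r=1$, the $L_\alpha$ are essentially the follower groups of Kitchens \cite{kitchens}. The induction in \cite{phung-shadow} uses analogous groups attached to whole hyperplanes rather than to single sites. For finite alphabets, extending patterns site by site is also the theme of Salo's avoshifts \cite{salo}. Finally, our choice of $\delta$ is the usual one (cf.~\cite{walters,kurka}), and our convergence step is a form of the Mittag-Leffler argument.

Section~\ref{s:pre} fixes the terminology. Section~\ref{s:adm} recalls admissible group subshifts and checks that the groups we need are admissible; this check is unnecessary for Artinian groups and modules. The groups $L_\alpha$ are introduced in Section~\ref{s:lead}, and the theorem is proved in Section~\ref{s:main}. Section~\ref{s:ex} shows what goes wrong without the chain condition.

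\section{Preliminaries}\label{s:pre}

\subsection{Notation}
We write $\N=\{0,1,2,\dots\}$. For $X\subset A^G$ and $F\subset G$, put $X_F\coloneqq\{x|_F: x\in X\}$. The space $A^G$ carries the prodiscrete topology. If $G$ is a monoid, it acts on $A^G$ by $(g\star x)(h)\coloneqq x(hg)$, and an invariant subset is called a \emph{subshift}.

\subsection{The shadowing property}
Let $G$ be countable. A chain of finite sets $\varnothing=E_0\subset E_1\subset\cdots$ with union $G$ defines a \emph{standard Hamming metric}
\[
d(x,y)\coloneqq\inf\{2^{-n}: x|_{E_n}=y|_{E_n}\}
\]
on $A^G$. Thus $d(x,y)\leq 2^{-n}$ exactly when $x$ and $y$ agree on $E_n$.

\begin{definition}[{\cite[Section~3]{phung-shadow}}]
Let $\Gamma$ be a finitely generated monoid of self-maps of $\Sigma\subset A^G$, and let $S$ be a finite generating set. A family $(x_\tau)_{\tau\in\Gamma}$ in $\Sigma$ is an \emph{$(S,d,\delta)$-pseudo-orbit} if $d(\sigma(x_\tau),x_{\sigma\tau})<\delta$ whenever $\sigma\in S$ and $\tau\in\Gamma$. A point $y\in\Sigma$ \emph{$\varepsilon$-shadows} it if $d(\tau(y),x_\tau)<\varepsilon$ for all $\tau\in\Gamma$. The action has the \emph{shadowing property} if for every $S$, every standard Hamming metric $d$ and every $\varepsilon>0$, there is $\delta>0$ such that each $(S,d,\delta)$-pseudo-orbit is $\varepsilon$-shadowed by a point of $\Sigma$.
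\end{definition}

\section{Admissible group subshifts}\label{s:adm}

\begin{definition}[{\cite[Definition~5.1]{phung-shadow}}]\label{d:structure}
An \emph{admissible Artinian group structure} is a group $A$ together with a family of subgroups of the finite powers of $A$, called \emph{admissible}, such that:
\begin{enumerate}[\rm (1)]
\item $\{1_A\}$ and $A$ are admissible;
\item images and preimages of admissible subgroups under projections onto lists of distinct coordinates are admissible;
\item the intersection of two admissible subgroups of $A^n$ is admissible;
\item every descending sequence of admissible subgroups of $A^n$ stabilizes.
\end{enumerate}
\end{definition}

By (2), admissibility makes sense in $A^F$ for any finite set $F$; the trivial group $A^\varnothing$ counts as admissible. The standard examples are an Artinian group, an Artinian module, a compact Lie group, and an algebraic group over an algebraically closed field. Their admissible subgroups are respectively all subgroups, all submodules, all closed subgroups, and all Zariski closed subgroups of the powers $A^n$.

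\begin{definition}\label{d:endo}
Let $G$ be a monoid. A closed subshift $\Sigma\subset A^G$ is an \emph{admissible group subshift} if $\Sigma_F$ is admissible for all finite $F\subset G$. A map $\tau\colon\Sigma\to\Sigma$ is an \emph{admissible endomorphism} if there are a finite set $M_\tau\subset G$ and a \emph{local rule} $\mu_\tau\colon\Sigma_{M_\tau}\to A$ whose graph is an admissible subgroup of $A^{M_\tau}\times A$, such that
\[
\tau(x)(g)=\mu_\tau\big((g\star x)|_{M_\tau}\big)\qquad(x\in\Sigma,\ g\in G).
\]
\end{definition}

Such a $\Sigma$ is a subgroup of $A^G$, since it is closed and each $\Sigma_F$ is a group. Such a $\tau$ is a homomorphism, since $\gr(\mu_\tau)$ is a group. The admissible group cellular automata of \cite{phung-shadow} are given by local rules with admissible graph defined on all of $A^{M_\tau}$. Intersecting that graph with $\Sigma_{M_\tau}\times A$ shows that they are admissible endomorphisms.

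\begin{lemma}\label{l:adm}
Let $\Gamma$ be a monoid of admissible endomorphisms of $\Sigma$. For $\tau\in\Gamma$ and finite sets $T\subset\Gamma$ and $E,F\subset G$, the group
\[
P\coloneqq\{\tau(x)|_F:\ x\in\Sigma,\ \sigma(x)|_E=1\text{ for all }\sigma\in T\}\subset A^F
\]
is admissible.
\end{lemma}

\begin{proof}
Consider a finite system of constraints on unknowns in $A$, each requiring some list of distinct unknowns to lie in an admissible subgroup. By (1)--(3), the set of solutions and all its projections are admissible.

We first apply this to $\Delta\coloneqq\{(x(g),x(g)):x\in\Sigma,\ g\in G\}$. Let $\mu\colon\Sigma_M\to A$ be a local rule of the identity map. As $x(g)=(g\star x)(1_G)$, the set $\Delta$ is the projection onto $(u(1_G),a)$ of the solutions of $u\in\Sigma_{M\cup\{1_G\}}$ and $(u|_M,a)\in\gr(\mu)$. So $\Delta$ is admissible.

Now put $J\coloneqq(T\times E)\cup(\{\tau\}\times F)$ and $W\coloneqq\bigcup_{(\sigma,g)\in J}M_\sigma g$. Take unknowns $u\in A^W$ and, for each $j=(\sigma,g)\in J$, unknowns $v_j\in A^{M_\sigma}$ and $w_j\in A$, subject to
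\[
u\in\Sigma_W,\qquad (u(mg),v_j(m))\in\Delta\ \ (m\in M_\sigma),\qquad (v_j,w_j)\in\gr(\mu_\sigma).
\]
The solutions are given by $u=x|_W$, $v_j=(g\star x)|_{M_\sigma}$ and $w_j=\sigma(x)(g)$ with $x\in\Sigma$. Imposing also $w_j=1_A$ for $j\in T\times E$ and projecting onto $(w_{(\tau,g)})_{g\in F}$ gives $P$.
\end{proof}

\section{Groups of leading terms}\label{s:lead}

Let $\Gamma$ be an abelian monoid of admissible endomorphisms of $\Sigma$, generated by $\tau_1,\dots,\tau_r$ with $r\geq1$. For $\alpha=(a_1,\dots,a_r)\in\N^r$, put $\tau_\alpha\coloneqq\tau_1^{a_1}\cdots\tau_r^{a_r}$ and $|\alpha|\coloneqq a_1+\dots+a_r$.

We use two orders on $\N^r$. The coordinatewise order is denoted by $\leq$. The total order $\prec$ compares first by $|\cdot|$ and then lexicographically. Each element has finitely many $\prec$-predecessors, and
\begin{equation}\label{e:order}
\eta\prec\beta\ \Longrightarrow\ \eta+\gamma\prec\beta+\gamma .
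\end{equation}

Fix a finite set $E\subset G$ and write $x\equiv y$ when $x|_E=y|_E$. Define
\[
K_\alpha\coloneqq\{x\in\Sigma:\ \tau_\eta(x)\equiv1\text{ for all }\eta\prec\alpha\},\qquad
L_\alpha\coloneqq\{\tau_\alpha(x)|_E:\ x\in K_\alpha\}.
\]
By Lemma~\ref{l:adm}, the groups $L_\alpha$ and $(K_\alpha)_F$, for finite $F\subset G$, are admissible.

\begin{lemma}\label{l:dickson}
There is $N\in\N$ such that every $\alpha\in\N^r$ can be written as $\alpha=\beta+\gamma$ with $\beta,\gamma\in\N^r$, $|\beta|\leq N$ and $L_\beta=L_\alpha$.
\end{lemma}

\begin{proof}
If $x\in K_{\beta+\gamma}$, then $\tau_\gamma(x)\in K_\beta$ by \eqref{e:order}. Hence $L_{\beta+\gamma}\subset L_\beta$.

Call $\beta$ \emph{minimal} if no other $\beta'\leq\beta$ has $L_{\beta'}=L_\beta$. For any $\alpha$, an element of $\{\beta\leq\alpha:L_\beta=L_\alpha\}$ with least $|\beta|$ is minimal. So it suffices to show that only finitely many $\beta$ are minimal. Otherwise, take an infinite sequence of distinct minimal elements. Passing to a subsequence once for each coordinate, we may assume that it increases for $\leq$ (this is Dickson's lemma). The corresponding groups $L_\beta$ then decrease strictly, contrary to Definition~\ref{d:structure}(4).
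\end{proof}

\section{Main result}\label{s:main}

The following statement contains \cite[Theorem~8.1]{phung-shadow}.

\begin{theorem}\label{t:main}
Let $\Sigma\subset A^G$ be an admissible group subshift, where $G$ is a countable monoid and $A$ is an admissible Artinian group structure. Every finitely generated abelian monoid $\Gamma$ of admissible endomorphisms of $\Sigma$ acts on $\Sigma$ with the shadowing property.
\end{theorem}

\begin{proof}
Fix a generating set $S=\{\tau_1,\dots,\tau_r\}$, the metric $d$ of a chain $(E_n)$, and $\varepsilon>0$. If $r=0$ there is nothing to prove. Otherwise choose $p$ with $2^{-p}<\varepsilon$, apply Section~\ref{s:lead} to $E\coloneqq E_p$, and take $N$ from Lemma~\ref{l:dickson}.

\smallskip\noindent\emph{Choice of $\delta$.}
Choose $q$ such that $\tau_\eta(x)|_E$ depends only on $x|_{E_q}$ whenever $|\eta|\leq N$, and put $\delta\coloneqq2^{-q}$. Given an $(S,d,\delta)$-pseudo-orbit, write $x_\alpha$ for $x_{\tau_\alpha}$. Then
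\begin{equation}\label{e:local}
\tau_\eta(x_\gamma)\equiv x_{\eta+\gamma}\qquad\text{for all }\gamma\in\N^r\text{ and }|\eta|\leq N.
\end{equation}
This follows by induction on $|\eta|$. Indeed, if $e_i$ is the $i$-th unit vector, then $\tau_i(x_\gamma)$ and $x_{e_i+\gamma}$ agree on $E_q$, so $\tau_{\eta+e_i}(x_\gamma)\equiv\tau_\eta(x_{e_i+\gamma})\equiv x_{\eta+e_i+\gamma}$.

\smallskip\noindent\emph{Correcting one error.}
Suppose that $y\in\Sigma$ is \emph{correct before} $\alpha$, meaning that $\tau_\eta(y)\equiv x_\eta$ for all $\eta\prec\alpha$. Write $\alpha=\beta+\gamma$ as in Lemma~\ref{l:dickson} and put $u\coloneqq\tau_\gamma(y)^{-1}x_\gamma\in\Sigma$. For $\eta\preceq\beta$ we have $|\eta|\leq N$, so \eqref{e:local} gives
\[
\tau_\eta(u)\equiv\tau_{\eta+\gamma}(y)^{-1}x_{\eta+\gamma}.
\]
For $\eta\prec\beta$ the right side is $\equiv1$, because $\eta+\gamma\prec\alpha$. Hence $u\in K_\beta$. Taking $\eta=\beta$, we find
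\[
\big(\tau_\alpha(y)^{-1}x_\alpha\big)\big|_E=\tau_\beta(u)|_E\in L_\beta=L_\alpha .
\]
So there is $k\in K_\alpha$ with $\tau_\alpha(k)\equiv\tau_\alpha(y)^{-1}x_\alpha$. The point $yk$ is correct before $\alpha$ and also satisfies $\tau_\alpha(yk)\equiv x_\alpha$.

\smallskip\noindent\emph{Convergence.}
List $\N^r$ as $\alpha_0\prec\alpha_1\prec\cdots$. Let $m_n$ be the largest $m\leq n$ with $(K_{\alpha_n})_{E_m}=(K_{\alpha_{n+1}})_{E_m}$; the value $m=0$ always qualifies. For fixed $m$, the descending sequence of admissible groups $(K_{\alpha_n})_{E_m}$ stabilizes, so $m_n\to\infty$.

We construct points $y_n\in\Sigma$ correct before $\alpha_n$, starting from $y_0\coloneqq1$. Given $y_n$, the previous step provides $k\in K_{\alpha_n}$ such that $y_nk$ is correct before $\alpha_{n+1}$. Choose $h\in K_{\alpha_{n+1}}$ agreeing with $k$ on $E_{m_n}$. Then $y_{n+1}\coloneqq y_nkh^{-1}$ is still correct before $\alpha_{n+1}$, and it agrees with $y_n$ on $E_{m_n}$.

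Since $m_n\to\infty$, each coordinate of $y_n$ is eventually constant. The limit $y$ lies in $\Sigma$, which is closed. For each $\alpha$, the pattern $\tau_\alpha(y)|_E$ depends on finitely many coordinates of $y$, so $\tau_\alpha(y)\equiv\tau_\alpha(y_n)\equiv x_\alpha$ for large $n$. Every element of $\Gamma$ is some $\tau_\alpha$, and therefore $d(\tau(y),x_\tau)\leq2^{-p}<\varepsilon$ for all $\tau\in\Gamma$.
\end{proof}

Definition~\ref{d:endo} does not require local rules to extend to full powers of $A$, so we also recover \cite[Theorem~8.3]{phung-shadow}.

\begin{corollary}\label{c:concrete}
Let $A$ be an Artinian group, an Artinian module, a compact Lie group, or an algebraic group over an algebraically closed field, and let $\Sigma\subset A^G$ be an admissible group subshift over a countable monoid. Let $\tau_1,\dots,\tau_r\colon\Sigma\to\Sigma$ be commuting maps given by local rules $\Sigma_{M_i}\to A$ that are morphisms in the corresponding category. Then the monoid they generate acts with the shadowing property.
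\end{corollary}

\begin{proof}
The identity map has the inclusion $\Sigma_{\{1_G\}}\to A$ as a local rule. If $\sigma$ and $\tau$ have morphisms as local rules, then so does $\sigma\tau$, namely
\[
\Sigma_{M_\tau M_\sigma}\to A,\qquad u\mapsto\mu_\sigma\Big(\big(\mu_\tau((u(m'm))_{m'\in M_\tau})\big)_{m\in M_\sigma}\Big).
\]
In all four categories the graph of a morphism is admissible, so Theorem~\ref{t:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:intro}]
Lemma~\ref{l:dickson} and the proof of Theorem~\ref{t:main} use only three facts: $\Gamma$ acts by endomorphisms on the closed subgroup $\Sigma$; each $\tau(x)|_E$ depends on finitely many coordinates of $x$; and the groups $L_\alpha$ and $(K_\alpha)_F$ are admissible. The first is assumed. The second holds because the homomorphism $x\mapsto\tau(x)|_E$ is continuous, so its kernel contains $\{x\in\Sigma:x|_F=1\}$ for some finite $F$. The third holds because every subgroup (resp.\ submodule) of a finite power of $A$ is admissible.
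\end{proof}

\section{A counter-example}\label{s:ex}

Finite generation of $\Gamma$ cannot be dropped \cite[Example~9.1]{phung-shadow}. Neither can the chain condition, even for one endomorphism.

\begin{example}
Take $A=\Z$ with all subgroups of its powers, so that only axiom (4) of Definition~\ref{d:structure} fails. Let $G=\N$ and $E_n=\{0,\dots,n-1\}$, and let $\tau$ be the shift on
\[
\Sigma\coloneqq\{x\in\Z^\N:\ x(n)\in2^n\Z\text{ for all }n\}.
\]
For $E=\{0\}$ the groups $L_n=2^n\Z$ never stabilize. Given $q$, define $w\in\Sigma$ by $w(n)=2^q$ for $n\leq q$ and $w(n)=0$ for $n>q$. Then $d(\tau(w),w)\leq2^{-q}$, so the constant family $w$ is a $(\{\tau\},d,\delta)$-pseudo-orbit for every $\delta>2^{-q}$. A point $y$ that $1$-shadows it must satisfy $y(n)=2^q$ for all $n$, and so does not lie in $\Sigma$.
\end{example}

\end{document}
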